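\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\G{\Gamma}
\def\tr{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\title{The Tits alternative for generalised triangle groups\\ of type $(2,4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every group $\< x,y\mid x^2=y^4=W(x,y)^2=1\>$ without a free
subgroup of rank $2$ is virtually soluble. As a consequence, Rosenberger's
conjecture on generalised triangle groups holds for all types other than,
possibly, $(2,3,2)$ and $(2,5,2)$.
\end{abstract}

\section{Introduction}

Let $2\le p\le q$ and $r\ge2$, and let $W$ be a cyclically reduced word with
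$2k>0$ syllables in $\<x\mid x^p\>\ast\<y\mid y^q\>$. The group
$$G=\<x,y\mid x^p=y^q=W^r=1\>$$
is called a {\em generalised triangle group} of {\em type} $(p,q,r)$ and
{\em length} $k$. Rosenberger \cite{Ros} proposed the following Tits alternative.

\begin{conj}[Rosenberger]\label{RC}
A generalised triangle group with no non-abelian free subgroup is virtually
soluble.
\end{conj}

Through the work of many authors (the introduction to \cite{H242} gives full
references), the conjecture is known in these cases:
\begin{itemize}
\item $r\ge3$ \cite{FLR};
\item $q=2$, where $G$ is dihedral, and $q\ge6$, by work of Barkovich,
Benyash-Krivets, Howie, Levin, Rosenberger and Williams;
\item $p\ge3$, the last types to be settled being $(3,4,2)$, $(3,3,2)$ and
$(3,5,2)$ \cite{HW2,H332,H352};
\item type $(2,3,2)$ with no essential cyclic representation, apart from two
groups \cite{H332,HK};
\item type $(2,4,2)$, unless $k$ is even and $W$ has exactly one syllable $y^2$
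(\cite{H242}, building on work of Benyash-Krivets).
\end{itemize}
The closest earlier work is Howie's paper \cite{H242}. In the subcase left open
there, he shows that the odd part of $k$ in a counterexample is at least $17$,
and a computer search raises this bound to $49$.

Here we settle that subcase for all lengths, and so prove the conjecture for
type $(2,4,2)$ (Theorem \ref{main}). Thus the main theorem of \cite{H332} extends
from type $(3,3,2)$ to every type except $(2,3,2)$ and $(2,5,2)$. Those two types
remain open.

In \cite{H332} the trace polynomial bounds the length of a counterexample, and
small cancellation is then checked on a finite list of words found by computer.
For type $(2,4,2)$ the trace polynomial gives no such bound. We shall instead
deduce a form of small cancellation from the polynomial itself, without listing
the words and without a computer. There are three steps. First, the polynomial
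imposes strong conditions on the exponents in $W$. Next, these conditions show
that the subword between consecutive syllables $y^2$ of $W^2$ can be covered by two
pieces only when one of them lies in a long subword equal to its own inverse.
Lastly, we show that the positive curvature which such subwords create in a
van Kampen diagram is always absorbed by a neighbouring face.

The congruence used in the first step is due to Howie \cite[\S6]{H242}, and the
use of leading coefficients to count short subwords follows \cite{HW} and
\cite[\S7]{H332}. Bridge moves and the redistribution of curvature are standard
techniques; see for example \cite{Edj}. What is new is the analysis of pieces
and the resulting distribution of curvature.

Section \ref{words} describes the words to be considered. The three steps occupy
Sections \ref{tp}, \ref{pieces} and \ref{sc}, and Section \ref{result} draws the
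conclusion. From now on the type is $(2,4,2)$, and the letters $p,q,r$ are free
for other uses.

\section{Critical words}\label{words}

Put $\G=\<x,y\mid x^2=y^4=1\>$ and $G=\G/\<\<W^2\>\>$. Our starting point is the
following result, whose proof does not use a computer.

\begin{thm}[{Howie \cite[Theorem 1.2]{H242}}]\label{howie}
Let $W=xy^{\alpha(1)}\cdots xy^{\alpha(k)}$ with each $\alpha(j)\in\{1,2,3\}$. If $G$
is a counterexample to Conjecture \ref{RC}, then exactly one $\alpha(j)$ equals
$2$, the length $k$ is even, and the largest odd divisor of $k$ is at least $17$.
\end{thm}

After a cyclic permutation, such a word has the form
\begin{equation}\label{form}
W=Uy^2,\qquad U=xy^{\e_1}xy^{\e_2}\cdots xy^{\e_{k-1}}x,\qquad \e_j=\pm1,\qquad k=2m.
\end{equation}

Let $X,Y\in SL(2,\C)$ satisfy $\tr X=0$, $\tr Y=\sqrt2$ and $\tr XY=\l$. For
$V\in\G$, the trace of $V(X,Y)$ is a polynomial $\tau_V(\l)$, defined up to sign,
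called the {\em trace polynomial} of $V$. Up to sign, it is unchanged by
conjugation, by inversion, and by the automorphism $y\mapsto y^{-1}$. It is an
even polynomial if $x$ occurs an even number of times in $V$.

Call a word (\ref{form}) {\em critical} if $m\ge12$, $m$ is not a power of $2$, and
\begin{equation}\label{tau}
\tau_W(\l)=\pm\sqrt2\,(\l^2-1)^m.
\end{equation}
Throughout Sections \ref{tp}--\ref{sc}, $W$ is a fixed critical word. We write $h$
for the largest power of $2$ dividing $m$, so that $m\ge3h$.

Replacing $U$ by $U^{-1}$ replaces $\e_j$ by $-\e_{k-j}$, and gives another critical
word defining the same group. The phrase {\em by symmetry} will refer to this
operation.

\medskip\noindent{\bf Remark.}
There are infinitely many critical words. A word (\ref{form}) lies in the free
product $\<y\>\ast\<z\>$, where $z=xyx^{-1}$, and the substitution
$z\mapsto zyz^{-1}$ replaces $\l^2-1$ by its square in the trace polynomial. One
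can iterate this on the word with $(\e_j)=(1,1,-1,-1,1)$, which satisfies
(\ref{tau}) with $m=3$ \cite[\S5]{H242}.

\section{Trace Polynomials}\label{tp}

Let $f=1+t+t^2\in\F_2[t]$, and write
$$f^m=\sum_jD_jt^j,\qquad d_i=D_{m+i}=D_{m-i}.$$
If $m=2n+\mu$ with $\mu\in\{0,1\}$, then $f^m=f^\mu f(t^2)^n$. Using primes for the
coefficients of $f^n$, we obtain
\begin{equation}\label{rec}
d_{2i}=d'_i,\qquad d_{2i+1}=\mu(d_{2i}+d_{2i+2}).
\end{equation}
Together with $f^m=f(t^h)^{m/h}$, this gives
\begin{equation}\label{facts}
d_0=1,\qquad d_h+d_{2h}=1,\qquad D_h=1,\qquad D_j=0\ \text{ unless } h\mid j.
\end{equation}
Also, every triple $(D_{2i-1},D_{2i},D_{2i+1})$ contains a zero: its outer terms
vanish if $m$ is even, and its sum vanishes if $m$ is odd. These remarks apply to
every positive power of $f$.

The first lemma is a form of \cite[Lemma 6.2]{H242}. We include a proof.

\begin{lem}\label{mod2}
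For $0<j<k$, we have $\e_j=\e_{k-j}$ if and only if $D_j=1$.
\end{lem}

\begin{proof}
Put $R=XY$ and $\delta_j=(1-\e_j)/2$. By the Cayley--Hamilton theorem,
$$\pm W(X,Y)=(R-\sqrt2\delta_1X)\cdots(R-\sqrt2\delta_{k-1}X)(\sqrt2R-X).$$
The traces of $X,R,XR$ are $0,\l,-\sqrt2$. So a word in $X,R$ has trace in
$\Z[\l]$ or in $\sqrt2\Z[\l]$ according as $X$ occurs in it an even or an odd number
of times. Expanding the product, we find that
$$\frac{\tau_W}{\sqrt2}\equiv\tr R^k+\frac{\tr(R^{k-1}X)}{\sqrt2}
+\sum_{j=1}^{k-1}\delta_j\tr(R^{j-1}XR^{k-1-j}X)\pmod{2\Z[\l]}.$$
Write $\l=\zeta+\zeta^{-1}$ and $t=\zeta^2$. Then $\tr R^i=\zeta^i+\zeta^{-i}$ and
$\tr(R^iX)=-\sqrt2(\zeta^i-\zeta^{-i})/(\zeta-\zeta^{-1})$, while
$$\tr(R^iXR^lX)=\tr(R^iX)\tr(R^lX)-\tr R^{i-l}\equiv\tr R^{i-l}.$$
Multiplying by $t^m$ and using (\ref{tau}) gives
$f^m=1+t^k+\sum_{j=1}^{k-1}(1+\delta_j+\delta_{k-j})t^j$ in $\F_2[t]$.
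\end{proof}

Let $\nu$ denote the number of $j$ with $1\le j\le k-3$ and $\e_j=\e_{j+2}$.

\begin{lem}\label{count}
The sequence $\e_1,\dots,\e_{k-1}$ changes sign exactly $m-1$ times, and
$\nu=\lfloor m/2\rfloor-1$.
\end{lem}

\begin{proof}
Take
$$X=\begin{pmatrix}0&-w\\w^{-1}&0\end{pmatrix},\quad
Y=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix},\quad
T(\eta)=\begin{pmatrix}w&-\eta w\\ \eta w^{-1}&w^{-1}\end{pmatrix}.$$
Then $\l^2-1=(w^2+w^{-2})/2$, $XY^{\pm1}=\pm T(\pm1)/\sqrt2$ and $XY^2=T(0)$. For
$n\ge5$, with subscripts modulo $n$, multiplication gives
\begin{equation}\label{expand}
\tr\big(T(\eta_1)\cdots T(\eta_n)\big)
=w^n-\Big(\sum_j\eta_j\eta_{j+1}\Big)w^{n-2}+Bw^{n-4}+\cdots.
\end{equation}
Here $B$ is $-\sum\eta_j\eta_{j+2}$ plus the sum of $\eta_i\eta_{i+1}\eta_j\eta_{j+1}$
over unordered pairs of disjoint sets $\{i,i+1\}$, $\{j,j+1\}$. That is,
$$B=\tfrac12\Big(\sum\eta_j\eta_{j+1}\Big)^2-\tfrac12\sum\eta_j^2\eta_{j+1}^2
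-\sum\eta_j\eta_{j+2}(1+\eta_{j+1}^2).$$
For the sequence $(\e_1,\dots,\e_{k-1},0)$, the trace (\ref{expand}) must be
$(w^2+w^{-2})^m$. Hence $\sum_{j=1}^{k-2}\e_j\e_{j+1}=0$, which is the first assertion,
and
$$m=B=-(m-1)-2\big(2\nu-(k-3)\big)-\e_1\e_{k-1}.$$
So $2\nu$ is $m-2$ or $m-3$, which is the second.
\end{proof}

We shall need one further property of the powers of $f$.

\begin{lem}\label{trunc}
Let $P=c_0+c_1t+\dots+c_Nt^N$ consist of the terms of degree at most $N$ in a power
$f^n$. If $P(1)=1$ and $c_j=c_{N-j}$ for all $j$, then $N$ is even and $P=f^{N/2}$.
\end{lem}

\begin{proof}
If $N$ were odd then $P(1)$ would vanish. We use induction on $N$, the case $N=0$
being trivial. If $n$ is even, then $P=Q(t^2)$, where $Q$ is the truncation of
$f^{n/2}$ at degree $N/2$, and the inductive hypothesis applies to $Q$.

If $n$ is odd, let $Q$ be the truncation of $f^{(n-1)/2}$ at degree $N/2-1$. Its
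coefficients $c_1,c_3,\dots,c_{N-1}$ form a palindrome. The polynomials $P$ and
$fQ(t^2)$ both have degree $N$ and agree in lower degrees, so they are equal. Thus
$Q(1)=1$, and again the inductive hypothesis applies.
\end{proof}

\section{Pieces}\label{pieces}

We picture $U$ as the interval $[0,k]$, with a letter $x$ on each unit segment and
$y^{\e_j}$ at the point $j$. All intervals have integer endpoints and positive
length.

Let $\gamma$ be an isometry of $\Z$ other than the identity. An interval
$I\subseteq[0,k]$ is a {\em piece via} $\gamma$ if $\gamma(I)\subseteq[0,k]$ and, at
each interior integer $j$ of $I$,
\begin{equation}\label{match}
\e_{\gamma(j)}=\begin{cases}\e_j&\text{if $\gamma$ is a translation,}\\
-\e_j&\text{if $\gamma$ is a reflection.}\end{cases}
\end{equation}
An interval is a {\em mirror} if it is a piece via the reflection in its midpoint.
This means that the corresponding subword is its own inverse, and it forces the
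length to be odd. A mirror is {\em long} if it contains $0$ or $k$ and has length
at least $m$.

If $[0,a]$ is a long mirror and $b=k-a$, then $b$ is odd and
$\e_{j-b}=-\e_{k-j}$ for $b<j<k$. So Lemma \ref{mod2} gives
\begin{equation}\label{shift}
\e_j=\e_{j-b}\iff D_j=0\qquad(b<j<k).
\end{equation}

\begin{lem}\label{small}
\begin{enumerate}
\item[(a)] Every long mirror has length at most $k-3$.
\item[(b)] If $m$ is odd, then $[m+1,k]$ is not a piece via $j\mapsto k+2-j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise, by symmetry, (\ref{shift}) holds with $b=1$. By Lemma \ref{count},
the list $D_2,\dots,D_{k-1}$ then contains exactly $m-1$ ones and exactly
$\lfloor m/2\rfloor-1$ pairs of equal neighbours. If $m$ is even, all its terms of
even index must be $1$, contrary to $d_h+d_{2h}=1$.

So let $m=2n+1$, whence $D_{2i+1}=D'_i$ and $D_{2i}=D'_{i-1}+D'_i$. Suppose that
$D'_0,\dots,D'_{2n}$ contains $A$ zeros and $B$ pairs of unequal neighbours. Counting
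ones in the first list gives $(2n-A)+B=2n$, so $A=B$. Moreover $D_{2i}=D_{2i+1}$
exactly when $D'_{i-1}=0$, and $D_{2i+1}=D_{2i+2}$ exactly when $D'_{i+1}=0$.
Counting equal neighbours therefore gives $n-1\ge2A-1$. Each of the triples
$(D'_{2i-1},D'_{2i},D'_{2i+1})$ with $0<i<n$ contains a zero, so it either has
unequal neighbours or begins with two zeros. Thus $n-1\le B+A/2\le3n/4$, which is
false since $n\ge6$.

(b) Suppose that it is, and put $g_j=\e_j\e_{j+2}$. For $1\le j\le m-2$ we have
$\e_{j+2}=-\e_{k-j}$, so $g_j=1$ exactly when $D_j=0$. Also $g_{k-j}=g_j$ for
$3\le j\le m-2$, and $g_{m+1}=-g_{m-1}$. Hence
$$\nu\ge1+\#\{1\le j\le m-2:D_j=0\}+\#\{3\le j\le m-2:D_j=0\}.$$
Each triple $(D_{2i-1},D_{2i},D_{2i+1})$ with $1\le i\le(m-3)/2$ contains a zero.
The indices $1,2$ occur in only one of these triples, and the others in at most
two. So $\nu\ge1+(m-3)/2$, contrary to Lemma \ref{count}.
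\end{proof}

\begin{lem}\label{transl}
Suppose that $p\ge m$ and $[0,p]$ is a piece via $j\mapsto j+s$. Then:
\begin{enumerate}
\item[(a)] $3\le s\le m-4$ and $p\le m+1$.
\item[(b)] If $m$ is even, then $p=m$ and $d_s=0$. If also $s$ is odd, then
$d_1=\dots=d_s=0$.
\item[(c)] If $m$ is odd, then $s$ is odd. If also $p=m+1$, then $d_3=1$.
\item[(d)] $[p,k]$ is not a piece via a translation.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $1\le s\le m$. If $s\le2$ then $\nu\ge m-2$, contrary to Lemma \ref{count}.
So $s\ge3$. For $0<i<s$ we have $\e_{m-i}=\e_{m+s-i}$ and $\e_{m+i}=\e_{m-s+i}$.
By Lemma \ref{mod2},
\begin{equation}\label{pal}
d_i=d_{s-i}\quad(0<i<s),\qquad d_{s/2}=1\ \text{ if $s$ is even}.
\end{equation}

We claim that, for any positive exponent $m$ and any even $s>0$, (\ref{pal})
implies that $s=2h$ and $d_s=0$. Write $m=2n+\mu$ and use (\ref{rec}). If $s/2$ is
odd, then $1=d_{s/2}=\mu(d_{s/2-1}+d_{s/2+1})$, which forces $\mu=1$, $s=2$ and
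$d_2=0$. If $s/2$ is even, then $n>0$ and (\ref{pal}) holds for $f^n$ and $s/2$. By
induction $d_s=d'_{s/2}=0$, and $s/4$ is the largest power of $2$ dividing $n$. Now
$$\mu(1+d_2)=d_1=d_{s-1}=\mu(d_{s-2}+d_s)=\mu d_2,$$
so $\mu=0$ and $s=2h$. This proves the claim.

Suppose that $m$ is even. If $s$ is odd, then (\ref{pal}) and the vanishing of $d_i$
for odd $i$ give $d_1=\dots=d_s=0$, so $s<2h$ by (\ref{facts}). For either parity of
$s$, therefore, $d_s=0$ and $s\le2h\le2m/3\le m-4$.

Suppose that $m$ is odd. Then $s$ is odd, by the claim. The centred coefficients
$e_i=d_{i-1}+d_i+d_{i+1}$ of $f^{m+1}$ vanish for odd $i$, and $e_i=e_{s-i}$ for
$1<i<s-1$. Hence $e_i=0$ for $0<i<s-1$. If $d_s=1$, then $e_s=0$ gives
$d_{s+1}=d_1+1$. In that event we also have $d_3=1$, because either $s=3$ or
$e_1=e_2=0$.

Still with $m$ odd, we exclude $s\in\{m-2,m\}$. Let $H$ be the largest power of $2$
dividing $m+1$. Since $e_H+e_{2H}=1$, we would have $2H\ge m-3$, so $3H>m+1$ and
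$m+1=H\ge16$. Then $f^m\equiv f^{-1}$ modulo $t^H$, whence
$(D_0,\dots,D_4)=(1,1,0,1,1)$.
\begin{itemize}
\item If $s=m-2$, then (\ref{pal}) gives $d_1=D_3=1$ and $d_2=D_4=1$, contrary to
(\ref{facts}).
\item If $s=m$, then $\e_{j+m}=\e_j$ for $0<j<m$, so $\e_{m-1}=\e_1$ and
$\e_{m-2}=-\e_2$ by Lemma \ref{mod2}. Put $g_j=\e_j\e_{j+2}$. Exactly two of
$g_{m-2},g_{m-1},g_m$ equal $1$. The terms $g_1,\dots,g_{m-3}$ are even in number
and have product $-1$, so an odd number of them equal $1$, and they are repeated as
$g_{m+1},\dots,g_{k-3}$. Thus $4$ divides $\nu$, whereas $\nu=H/2-2$ by Lemma
\ref{count}.
\end{itemize}

So $s\le m-4$ in all cases. For $i=0,1$ we have $\e_{m-i-s}=\e_{m-i}$, and hence
$\e_{m+i}=\e_{m+i+s}$ if and only if $d_i=d_{i+s}$. The least $j$ with
$\e_j\ne\e_{j+s}$ is therefore $p_0=m$ if $d_s=0$, and $p_0=m+1$ if $d_s=1$. As
$p\le p_0$, this proves (a)--(c).

Finally, all blocks of $s$ consecutive terms in $\e_1,\dots,\e_{p_0+s-1}$ have the
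same sum, while the block $\e_{p_0+1},\dots,\e_{p_0+s}$ has a different sum. The
latter block lies in the interior of $[p,k]$ and cannot occur further to the left.
This proves (d).
\end{proof}

\begin{lem}\label{refl}
At most one long mirror contains $0$. If $p\ge m$ and $[0,p]$ is a piece via
$j\mapsto a-j$, then $[0,a]$ is a long mirror.
\end{lem}

\begin{proof}
If $[0,a']$ and $[0,a]$ are long mirrors with $a'<a$, then $[0,a']$ is a piece via
translation by the even number $a-a'$. By Lemma \ref{transl}, $m$ is even and
$a'=m$. But $a'$ is odd.

For the second statement, $p\le a\le k$, and $a\ne k$ since $D_h=1$. So $a<2p$,
and each pair $\{j,a-j\}$ with $0<j<a$ has a member less than $p$.
\end{proof}

\begin{lem}\label{two}
Suppose that $[0,p]$ and $[p,k]$ are pieces via given isometries. Then one of
them has length at least $m-1$ and lies in a long mirror whose reflection is the
given isometry.
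\end{lem}

\begin{proof}
By symmetry let $p\ge m$. By Lemma \ref{refl} we may assume that the isometry for
$[0,p]$ is a translation $j\mapsto j+s$. By Lemma \ref{transl}, $p\le m+1$ and the
isometry for $[p,k]$ is a reflection $j\mapsto k+q-j$, where $0\le q\le p$. Since
$D_h=1$, we have $q\ne0$.

If $k+q>2p$, then $[q,k]$ is a mirror, so $q$ is odd. As $p=m+1$ only when $m$ is
odd, we have $q\le m$, and the result follows. Otherwise $p=m+1$, both $m$ and $s$
are odd, and $q\in\{1,2\}$. Lemma \ref{small}(b) excludes $q=2$. If $q=1$, the
reflection sends $j=m+(s+1)/2>p$ to $j-s$, contradicting $\e_{j-s}=\e_j$.
\end{proof}

The last lemma of this section will ensure that curvature never has to be passed
on a second time. Given a long mirror $[0,a]$, put $b=k-a$ and define an infinite
sequence by
\begin{equation}\label{hat}
\hat\e_j=\e_j\quad(0<j<k),\qquad \hat\e_k=-\e_a,\qquad
\hat\e_j=\hat\e_{j-b}\quad(j>k).
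\end{equation}

\begin{lem}\label{relay}
With this notation, let $0<q<k$ and $n\ge1$, and suppose that $\ell:=k-q+nb<k$.
Then each of the following is impossible.
\begin{enumerate}
\item[(a)] $\e_j=\hat\e_{q+j}$ for $0<j<\ell$; and either $\ell>m$, or $[\ell,k]$ is
a piece via $j\mapsto j-s$ with $s<\ell$ and $\e_\ell\ne\e_{\ell-s}$.
\item[(b)] $\e_{k-j}=-\hat\e_{q+j}$ for $0<j<\ell$; and $\ell\ge m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $b$ is odd and $3\le b\le m$.

(a) Put $\beta=k-q$, so that $\ell=\beta+nb$. The interval $[0,\beta]$ is a piece via
translation by $k-\beta$, so $\beta<m$ by Lemma \ref{transl}(a). By (\ref{shift})
and (\ref{hat}),
\begin{equation}\label{gap1}
D_j=0\qquad\text{for }\max(\beta,b)<j<\ell.
\end{equation}

Suppose that $\ell>m$. Since $D_m=1$, we must have $b=m$, so $m$ is odd. Then
$[m,k]$ is a piece via $j\mapsto j-(m-\beta)$, so $\beta\ge4$ by Lemma
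\ref{transl}(a) and symmetry. Now (\ref{gap1}) gives $d_1=d_2=0$, contrary to
(\ref{facts}).

So $\ell\le m$, and by symmetry Lemma \ref{transl} applies to $[\ell,k]$. In
particular $\ell\in\{m-1,m\}$. The sequence $\e_{\ell-s+1},\dots,\e_{k-1}$ has period
$s$, and $\e_{\ell-s}\ne\e_\ell$. Hence the blocks $\e_{\ell-s},\dots,\e_{\ell-1}$ and
$\e_{k-s},\dots,\e_{k-1}$ have different sums. But $\e_{\ell-i}=\e_{k-i}$ for $0<i<b$.
Therefore $b\le s\le m-4$, and (\ref{gap1}) gives $D_{\ell-1}=D_{\ell-2}=0$. For odd
$m$, this contradicts (\ref{facts}) if $\ell=m$, and Lemma \ref{transl}(c) if
$\ell=m-1$.

Thus $m$ is even, $\ell=m$ and $d_s=0$. Periodicity and (\ref{shift}) give
$D_j=D_{j+s}$ for $m-s+b<j<k-s$. Since $d_0\ne d_s$, it follows that $s=b$, which is
odd. So $d_1=\dots=d_s=0$, and then $d_i=0$ for all $0<i<m$. This contradicts
$D_h=1$.

\smallskip
(b) Here $\e_j=-\hat\e_{k+q-j}$ for $q-nb<j<k$. In particular $[q,k]$ is a mirror,
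$q$ is odd, and $\e_q=\e_a$. By (\ref{shift}) and (\ref{hat}),
\begin{equation}\label{gap2}
D_j=0\qquad\text{for }q+b-nb<j<\min(q+b,k).
\end{equation}
If $q>a$, then $\e_a=-\hat\e_{q+b}=-\e_q$, a contradiction. If $q=a$, then
(\ref{gap2}) and $D_{k-h}=1$ give $nb\le h$, so $m-1\le\ell\le2h\le2m/3$, again a
contradiction.

Hence $a-q=2r$ with $0<r<m$. Composing the reflections of the two mirrors gives
\begin{equation}\label{period}
\e_j=\e_{j+k-2r}\qquad(0<j<2r).
\end{equation}
By Lemma \ref{mod2} it follows that $D_j=D_{2r-j}$ for $0<j<2r$, and that $D_r=1$.
Moreover $\e_{q+b}=-\e_a=-\e_q$, so $D_{2r}=D_{q+b}=1$ by (\ref{shift}). Lemma
\ref{trunc} now shows that $\sum_{j\le2r}D_jt^j=f^r$. By (\ref{gap2}) we have $D_j=0$
for $2r<j<2r+nb$. So $f^{m-r}\equiv1$ modulo $t^{2r+nb}$, and the largest power $M$
of $2$ dividing $m-r$ satisfies $M\ge2r+nb$. Then
$$m-1\le\ell=2r+(n+1)b\le2M-2r,$$
so $m-r<2M$. We conclude that
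\begin{equation}\label{special}
m=M+r,\qquad 2\le2r<M,\qquad f^m=f^r(1+t^M+t^{2M}).
\end{equation}

By (\ref{period}), the sequence $(\e_j)$ extends to all $j\in\Z$ with period $2M$.
The interiors of the two mirrors cover $1,\dots,k-1$, and their reflections agree
modulo $2M$. Hence $\e_j=-\e_{a-j}$ for all $j$, and Lemma \ref{mod2} gives
$\e_j\e_{j-b}=(-1)^{D_j}$ for $1\le j\le2M$. By (\ref{special}), this sign depends
only on $j$ modulo $M$, and its product over a complete set of residues is $-1$
because $f(1)=1$. Taking the residues $j+b,j+2b,\dots,j+Mb$, we obtain
\begin{equation}\label{anti}
\e_{j+M}=\e_{j+Mb}=-\e_j\qquad\text{for all }j.
\end{equation}

Now $W=LC$, where
$$L=xy^{\e_1}\cdots xy^{\e_{2M}},\qquad C=xy^{\e_1}\cdots xy^{\e_{2r-1}}xy^2.$$
By (\ref{special}) and Lemma \ref{mod2}, we have $\e_j=\e_{k-j}$ for $j=2r$ and $j=M$,
and $\e_j=-\e_{k-j}$ in between. So the word
$C^{-1}L=y^{\e_{2r}-2}xy^{\e_{2r+1}}\cdots xy^{\e_{2M}}$ cyclically reduces in $\G$ to
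$$xy^{\e_{M+1}}\cdots xy^{\e_{M+2r-1}}xy^2.$$
By (\ref{anti}) this is the image of $C$ under $y\mapsto y^{-1}$. The identity
$\tr(LC)+\tr(C^{-1}L)=\tr L\,\tr C$ therefore yields
$$\tau_W=\pm\tau_C\,(\tau_L\pm1).$$
The last factor is even of degree $2M$, so by (\ref{tau}) it is a constant multiple
of $(\l^2-1)^M$. Comparing coefficients of $w^{2M-2}$ in (\ref{expand}) gives
$\sum_{j=1}^{2M}\e_j\e_{j+1}=0$. By (\ref{anti}), exactly $M/2$ of the terms
$\e_j\e_{j+1}$ with $1\le j\le M$ are then negative. Since $4$ divides $M$, their
product is $1$. But this product is $\e_1\e_{M+1}=-1$.
\end{proof}

\section{Small Cancellation}\label{sc}

\begin{thm}\label{free}
If $W$ is critical, then $y$ and $xy^2x$ generate a free product $\Z_4\ast\Z_2$
in $G$.
\end{thm}

The proof takes up the rest of this section. The root $\l=1$ of $\tau_W$ gives an
epimorphism $G\to S_4$ in which $x,y,xy$ have orders $2,4,3$. So $y$ has order $4$
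in $G$, and $x\notin\<y\>$. If the theorem fails, then some word
$$Z=y^{i_1}xy^2x\cdots y^{i_c}xy^2x\qquad(c\ge1,\ i_j\in\{1,2,3\})$$
is trivial in $G$. We assume this and derive a contradiction.

\subsection*{Diagrams}

By a {\em diagram} we mean a cell decomposition of the oriented $2$-sphere, with
corners labelled by non-zero elements of $\Z_4$, such that:
\begin{enumerate}
\item the labels at each vertex have sum $0$;
\item reading $x$ along each edge and $y^i$ at each corner labelled $i$,
anticlockwise round a face, gives $Z^{\pm1}$ for one {\em outer} face and $W^{\pm2}$
for all other, {\em inner}, faces.
\end{enumerate}
Diagrams exist by the relative form of van Kampen's Lemma (compare \cite{H83}).
Explicitly, take a picture for $Z$ over the presentation of $G$, and close it up to
a sphere with one extra disc. Keep only the $x$-arcs and the discs they meet,
regarding each disc labelled $x^{\pm2}$ as a point of an arc. Then take the dual of
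the component containing the extra disc. The label of each region of that component
is a power of $y$ which is trivial in $G$, so condition 1 holds.

We consider only diagrams with the least possible number $N$ of inner faces. As
usual, these are reduced: two inner faces that were reflections of each other
across a common edge could be cancelled. No edge is a loop, since $x\notin\<y\>$ in
$G$, and no vertex has degree $1$.

Call a corner {\em even} if its label is $2$, and {\em odd} otherwise. Every vertex
has an even number of odd corners. At a vertex of degree $3$ the labels are
$2,1,1$ or $2,-1,-1$.

The two even corners of an inner face divide its boundary into two {\em sides}. We
identify each side with $[0,k]$ so that it reads $U$ in the increasing direction.
Thus at each even corner the end $k$ of one side meets the end $0$ of the other. A
{\em break} of a side is an odd corner of that side at a vertex of degree at least
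$3$. The breaks cut the side into {\em arcs}.

An arc that borders the outer face has length at most $2$, since that face has no
two consecutive odd corners. Any other arc is glued to an arc of a side. As the
diagram is reduced, it is a piece via the isometry given by the gluing. Since
$[0,k]$ is not a piece, every side has a break. We also note:
\begin{itemize}
\item[$(*)$] If an arc between two sides ends at a vertex of degree $3$, and both
sides have odd corners there, then (\ref{match}) fails at that endpoint.
\end{itemize}
Indeed, (\ref{match}) says that the two labels have sum $0$, whereas they are equal.

A {\em seam} is an arc which is a long mirror and is glued via the reflection of
that mirror. One end of a seam is a break, and the corner facing this break across
the seam is even. From now on we fix a diagram with $N$ inner faces and with as
many seams as possible.

\begin{lem}\label{seam}
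A side with only one break contains a seam.
\end{lem}

\begin{proof}
Suppose that $S$ has one break and no seam. Up to symmetry, there is a long mirror
$[0,a]$ such that an arc $[0,p]$ of $S$, with $m-1\le p<a$, is glued to a side $S'$
via $j\mapsto a-j$. This follows from Lemma \ref{two} if neither arc of $S$ borders
the outer face. If one does, the other has length at least $k-2$, and we use Lemmas
\ref{transl}(a) and \ref{refl}. We have $S'\ne S$, since otherwise the middle edge of
$[0,a]$ would be glued to itself.

At the break, the adjacent corners of $S$ and $S'$ have labels with sum $0$. They
lie between the edge $e=[p,p+1]$ of $S$ and the edge $e'=[a-p-1,a-p]$ of $S'$. The
far ends of $e$ and $e'$ are distinct. For otherwise $e\cup e'$ bounds a disc of
inner faces with boundary label a power of $y$. That power is trivial in $G$, and
hence in $\Z_4$, so deleting the disc and identifying $e$ with $e'$ would reduce $N$.

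We can therefore perform a bridge move: cut the sphere open along $e\cup e'$, and
close the resulting quadrilateral the other way, gluing $S$ to $S'$ along these
edges. The result is a diagram with the same faces. We repeat this until the whole
of $[0,a]$ is a seam.

Every gluing that is undone involves an edge of $[p,a]$ in $S$ or of $[0,a-p]$ in
$S'$. None of these edges belonged to a seam, because $S$ had no seam and
$[0,a-p]$ was a union of arcs of $S'$ of total length less than $m$, by Lemma
\ref{small}(a). So the number of seams has increased, a contradiction.
\end{proof}

\subsection*{Distribution of curvature}

Place $2\deg v-4\ge0$ {\em tokens} at each vertex $v$; a token represents a right
angle. If there are $V$ vertices and $E$ edges, then by Euler's formula the total
number of tokens is
$$4E-4V=4N-4.$$
We shall give at least two tokens to each of the $2N$ sides, which is absurd.

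Call a break {\em solitary} if it is the only break of its side. Consider a
solitary break of a side $S$ at a vertex of degree $3$. The seam of $S$ separates
this break from the even corner. The other arc $I$ of $S$ separates it from the
second odd corner $u$. We call $u$ a {\em donor}, and say that it {\em points}
along $I$.

\begin{lem}\label{next}
Suppose that the donor $u$ belongs to a side $T$. Then $T$ has a break $u^+$ at the
far end of $I$, and the corner facing $u^+$ across $I$ is even. In particular, $u$
is not solitary.
\end{lem}

\begin{proof}
By symmetry let the seam be $[0,a]$, so that $I=[a,k]$. The far end of $I$ is an end
of $S$, so we need only show that it is not an end of $T$. If it were, $I$ would be
glued via $j\mapsto k-j$. By Lemma \ref{mod2} and $(*)$, we would have $D_j=0$ for
$a<j<k$ and $D_a=1$, so $k-a=h$. But $k-a$ is odd and at least $3$.
\end{proof}

We distribute the tokens by the following rules.
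\begin{enumerate}
\item At a vertex of degree at least $4$, each odd corner receives one token, and a
second one if it is adjacent at that vertex to an even corner.
\item At a vertex of degree $3$ with a solitary break, that break receives both
tokens. It is unique by Lemma \ref{next}.
\item At any other vertex of degree $3$, each odd corner receives one token.
\end{enumerate}
There are enough tokens for the first rule. If the vertex has $i$ odd and $j$ even
corners, then at most $i+\min(i,2j)$ are needed and $2i+2j-4$ are available. The
difference is $\max(i,2j)-4$, which is non-negative because $i$ is even and
$i+j\ge4$.

By Lemma \ref{seam}, every solitary break receives two tokens. Every break other
than a donor receives at least one. The next lemma completes the proof of Theorem
\ref{free}.

\begin{lem}
The breaks of each side receive at least two tokens in total.
\end{lem}

\begin{proof}
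Suppose that a side $T$ receives at most one. Then $T$ has at least two breaks, and
all but at most one are donors. Fix a direction along $T$ in which some donor
points, and let $u_1$ be the first donor pointing that way that we meet when
travelling in this direction. By symmetry, the side $S_1$ to which $u_1$ donates has
a seam $[0,a]$. Put $b=k-a$.

Let $u_2=u_1^+$. It is adjacent to the even corner at the end $k$ of $S_1$. Suppose
that $u_2$ is also a donor, to a side $S_2$. The seam of $S_2$ borders that same even
corner, so it is glued to the other side of the face of $S_1$, at its end $0$. By
Lemma \ref{refl} this seam is again $[0,a]$. So $u_2$ points onwards, along the arc
$[a,k]$ of $S_2$.

Continuing in this way, we find consecutive breaks $u_1,\dots,u_{n+1}$ of $T$, with
$n\ge1$, of which all but the last are donors. Between $u_i$ and $u_{i+1}$, the side
$T$ is glued to the arc $[a,k]$ of a side $S_i$. The break $u_{n+1}$ is adjacent to
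an even corner but receives only one token, so its vertex has degree $3$.

There is no break beyond $u_{n+1}$. Such a break would be a donor, and the same
construction would lead from it to the unique break that is not a donor, namely
$u_{n+1}$. Then $u_{n+1}$ would lie between two even corners, which is impossible in
degree $3$. So the remainder of $T$ is a single arc $J$, and the corner facing
$u_{n+1}$ across $J$ is odd. If $J$ has length at least $m$, then it is a piece for
which (\ref{match}) fails at $u_{n+1}$, by $(*)$. Its isometry must then be a
translation. Indeed, by Lemma \ref{refl} a reflection would be that of a long mirror,
with $u_{n+1}$ in its interior, and (\ref{match}) would hold there.

Now consider the arc of $T$ just before $u_1$. The even corner at the vertex of $u_1$
lies at the end $0$ of the side glued to the seam of $S_1$. So our arc is glued to an
arc $[q,k]$ of the other side $S_0$ of that face, where $0<q<k$. Suppose that it
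begins at a break $u_0$ of $T$. Then $u_0$ is a donor, necessarily to the odd corner
$q$ of $S_0$, and it points towards $u_1$. This contradicts the choice of $u_1$. Hence
the arc begins at an end of $T$.

Travel along $T$ from that end to $u_{n+1}$, a distance $\ell=k-q+nb<k$. We follow
$[q,k]$ in $S_0$, and then $[a,k]$ in each of $S_1,\dots,S_n$. At a vertex of degree
$2$ we read the same exponent on $T$ as on the side opposite. At $u_i$, for $i\le n$,
we read $-\e_a$, because the labels of $T$ and $S_i$ there are equal and their faces
lie on opposite sides of our path. In the notation (\ref{hat}), the exponents read
are therefore
$$\hat\e_{q+1},\ \hat\e_{q+2},\ \dots,\ \hat\e_{q+\ell-1}.$$

If we started at the end $0$ of $T$, then $J=[\ell,k]$ and we are in situation (a)
of Lemma \ref{relay}. If we started at the end $k$, then $J=[0,k-\ell]$, and
$k-\ell\le m+1$ by Lemma \ref{transl}(a), so we are in situation (b). Both are
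impossible.
\end{proof}

\section{The main result}\label{result}

\begin{thm}\label{main}
Every generalised triangle group $G=\<x,y\mid x^2=y^4=W(x,y)^2=1\>$ of type
$(2,4,2)$ is virtually soluble or contains a free subgroup of rank $2$.
\end{thm}

\begin{proof}
Suppose that $G$ is a counterexample. By Theorem \ref{howie} we may take $W$ in the
form (\ref{form}), where $m\ge17$ is not a power of $2$.

We recall from \cite[\S6]{H242} why (\ref{tau}) holds. Each root $\l$ of $\tau_W$
gives a representation $G\to PSL(2,\C)$ in which $x,y$ have orders $2,4$. The image
has no non-abelian free subgroup, so it is reducible, dihedral or $S_4$, and $\l$ is
$\pm\sqrt2$, $0$ or $\pm1$ respectively. For $\l=\pm\sqrt2$ or $0$ we can choose
$X,Y$ with $XYX^{-1}=Y^{\pm1}$. Then $\pm W(X,Y)$ is an odd power of $Y$, and has
non-zero trace. So the only roots are $\pm1$. Since $\tau_W$ is even, of degree $2m$
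and with leading coefficient $\pm\sqrt2$, we obtain (\ref{tau}).

Thus $W$ is critical. By Theorem \ref{free}, $G$ contains $\Z_4\ast\Z_2$, and hence a
free group of rank $2$. This is a contradiction.
\end{proof}

Combining this with the results listed in the Introduction gives:

\begin{cor}
Conjecture \ref{RC} holds for every generalised triangle group whose type is neither
$(2,3,2)$ nor $(2,5,2)$.
\end{cor}

Our argument does not reach those two types. It depends on the fact that every
vertex of degree $3$ uses the syllable $y^2$, which occurs only once in $W$, and we
know no substitute for this when $y$ has odd order.

\end{document}
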